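# Large-data global regularity for Kolmogorov's two-equation model of turbulence at small turbulent Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kolmogorov's two-equation model on the three-dimensional torus when the turbulent Prandtl number lies below an absolute constant. We prove global regularity for arbitrarily large initial velocity and arbitrary positive turbulent energy, provided the ratio between the maximum and minimum of the initial frequency is close to one. For unrestricted positive data, we prove that a singularity can occur only through a jump in the frequency, and only before an explicit time.

## 1. Introduction

On a torus $\mathbb T=\prod_{i=1}^3\mathbb R/L_i\mathbb Z$, Kolmogorov's model is

$$
\begin{aligned}
\partial_tv+v\cdot\nabla v+\nabla p&=2\nu_0\operatorname{div}\big(\tfrac b\omega Dv\big),\qquad \operatorname{div}v=0,\\
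\partial_t\omega+v\cdot\nabla\omega&=\kappa_1\operatorname{div}\big(\tfrac b\omega\nabla\omega\big)-\kappa_2\omega^2,\\
\partial_tb+v\cdot\nabla b&=\kappa_3\operatorname{div}\big(\tfrac b\omega\nabla b\big)-b\omega+\kappa_4\tfrac b\omega|Dv|^2 .
\end{aligned}\tag{1.1}
$$

Here $Dv$ is the symmetric gradient and all five constants are positive. We take data in $H^3$ with $\operatorname{div}v_0=0$, $b_0>0$ and $0<\omega_{\min}\le\omega_0\le\omega_{\max}$. Let $T^*$ be the lifespan of the unique strong solution [2].

### Previous results

Bulíček and Málek [1] and Mielke and Naumann [10] constructed global weak solutions for large data. Local strong solutions are due to Kosewski and Kubica [7], Kosewski [6], and Cuvillier, Fanelli and Salguero [2]. The continuation criterion in [2] involves $L^\infty$ norms of first and second derivatives.

Kosewski and Kubica [8] proved global regularity for $\kappa_2>1/2$ under a smallness condition on $\|v_0\|_2$, $\|b_0\|_1$ and $\|\Delta(v_0,\omega_0,b_0)\|_2$. Fanelli and Granero-Belinchón [4] proved blow-up for a one-dimensional version in which $b_0$ may vanish. For a related thermal fluid model with conductivity much larger than viscosity, Tarfulea [12] obtained a weighted enstrophy bound. In the incompressible case it is conditional on a Muckenhoupt bound for the temperature.

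To my knowledge, no large-data global regularity theorem for (1.1) is known for any choice of the constants, even in two dimensions.

### Results

Put $\varepsilon=2\nu_0/\kappa_3$, which is twice the turbulent Prandtl number of $b$.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ such that, if*
$$\varepsilon\le\varepsilon_0\qquad\text{and}\qquad\omega_{\max}\le(1+\varepsilon_0)\,\omega_{\min},$$
*then $T^*=\infty$ and the solution is smooth for $t>0$.*

There is no restriction on the size of $v_0$ or $b_0$, on how small $\min b_0>0$ is, or on the derivatives of $\omega_0$. The torus and $\kappa_1,\kappa_2,\kappa_4$ are arbitrary. In particular, the initial Reynolds number can be arbitrarily large for fixed coefficients.

Theorem 1 follows from a statement about all data.

**Theorem 2.** *Let $\varepsilon\le\varepsilon_0$. If $T^*<\infty$, then $\omega$ develops a jump:*
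$$J:=\lim_{r\downarrow0}\ \sup\Big\{\frac{\omega(x,t)}{\omega(y,t')}:\ |x-y|\le r,\ \ t,t'\in[T^*-r,T^*)\Big\}>1+\varepsilon_0. \tag{1.2}$$
*Consequently*
$$\varepsilon_0\kappa_2T^*<\frac1{\omega_{\min}}-\frac{1+\varepsilon_0}{\omega_{\max}}.\tag{1.3}$$

The maximum principle gives
$$(\omega_{\min}^{-1}+\kappa_2t)^{-1}\le\omega\le(\omega_{\max}^{-1}+\kappa_2t)^{-1}.$$
So (1.2) implies (1.3), and (1.3) implies Theorem 1. We will also use that $b$ is bounded below on bounded time intervals, and that the energy $\int(\frac12|v|^2+\frac{2\nu_0}{\kappa_4}b)$ is nonincreasing.

The constant $\varepsilon_0$ comes from a compactness argument and is not explicit. I do not prove regularity for the unit coefficients used in [8], and I do not exclude (1.2) when $\omega_0$ oscillates strongly.

### Method

We rescale a hypothetical singularity at the maximum of a Hölder seminorm, as in Simon's proof of the Schauder estimates [11]. Convection disappears under this rescaling. As $\varepsilon\to0$, the energy $b$ evolves much faster than $v$. It may form porous-medium fronts (see [9]) and need not converge strongly.

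We show that the averaged viscosity is nevertheless a mixture of multiples of solutions of
$$-\Delta u^2=2|Dv|^2u\quad\text{in }\mathbb R^3 .$$
For every such viscosity, two pointwise identities make $\int|\Delta v|^2$ a Lyapunov functional. This functional is subcritical in three dimensions and yields a Liouville theorem.

## 2. Standard tools

We write $S=Dv$ and $\Omega=\operatorname{curl}v$. The spatial Hölder seminorm is $[f]_\beta$, and $\langle f\rangle_R$ is the mean of $f$ over the ball $B_R$. Balls are centred at the origin unless stated otherwise.

**(S) Superharmonic functions.** Let $F\ge0$, $F\not\equiv0$, be superharmonic on $\mathbb R^3$. Then:

- $F=c+G*(-\Delta F)$, where $c\ge0$ and $G=(4\pi|x|)^{-1}$.
- $F\in W^{1,1}_{\rm loc}$ and $\int_{B_R}|\nabla\log F|^2\le CR$.
- Convolution with a radial probability density does not increase $F$, and $\langle F\rangle_R$ is nonincreasing in $R$.
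- $\langle F^2\rangle_R^{1/2}\le C_k\inf_{B_{kR}}F$.

Thus $F$ is an $A_1$ weight with an absolute constant. The maximal operator $\mathcal M$ and Calderón–Zygmund operators are bounded on $L^2(F^{\pm1})$. In particular, Korn's inequality holds in $L^2(F)$ for compactly supported fields.

**(P) The porous medium equation.** By [3], there is $\alpha>0$ with the following property. Every weak solution $0\le u\le M$ of $\partial_\tau u=\frac12\Delta u^2$ in $B_1\times(-H,0)$, with $\nabla u^2\in L^2_{\rm loc}$, has spatial $C^\alpha$ seminorm at most $C(M,H)$ on $B_{1/2}\times(-H/2,0)$.

Fix $\beta=\min\{\alpha/4,1/20\}$. By scaling, an ancient solution is constant if $u\le CR^{2\beta}$ on $B_R\times(-cR^{2-2\beta},0)$ for arbitrarily large $R$.

**(F) Freezing coefficients.** Let $\mu$ be bounded above and below, measurable in $t$, and uniformly Hölder in $x$. The interior $L^p$ estimates hold for $\partial_t-\operatorname{div}(\mu\nabla)$ and for $\partial_t-\mu\Delta$. Moreover, suppose $v\in L^\infty\cap L^2H^1$ is divergence-free and
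$$\partial_t\Omega=\operatorname{curl}\operatorname{div}(\mu S+f),\qquad f\in L^\infty .$$
Then $\nabla v\in L^p_{\rm loc}$ for all $p<\infty$.

To see the last assertion, take a cutoff $\zeta$ over a small ball $B$ centred at $x_0$, and put $\mu_0(t)=\mu(x_0,t)$. Up to terms in every $L^p$, we have $\zeta S=\mathcal T(\zeta\Omega)$ for a Calderón–Zygmund operator $\mathcal T$. Hence
$$(\partial_t-\tfrac12\mu_0\Delta)(\zeta\Omega)=\operatorname{curl}\operatorname{div}\big[1_B(\mu-\mu_0)\mathcal T(\zeta\Omega)\big]+\partial^2f_2+\partial f_1+f_0,$$
where $f_2$ lies in every $L^p$ and $|f_0|+|f_1|\le C(1+|\nabla v|)$. A change of time, maximal regularity and a Neumann series lower the reciprocal integrability exponent of $\nabla v$ by a fixed amount. One then iterates.

We will also use the identity
$$\operatorname{curl}\operatorname{div}(\mu S)=\tfrac12\operatorname{div}(\mu\nabla\Omega)+\partial_j(\nabla\mu\times Se_j).\tag{2.1}$$

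**Lemma 1.** *Strong solutions are smooth for $0<t<T^*$. If $T^*<\infty$, then $[v]_\beta+[b]_{2\beta}$ is unbounded as $t\to T^*$.*

*Proof.* Suppose the seminorms are bounded on a finite interval $[0,t_1)$. The energy bound then makes $v$ and $b$ bounded. By De Giorgi–Nash, $\omega$ is uniformly Hölder on $[t_0,t_1)$ for each $t_0>0$. So (F) applies with $\mu=b/\omega$.

We obtain $\nabla v\in L^p$, then $\nabla b,\nabla\omega\in L^p$, and then $b,\omega\in W^{2,1}_p$, for all finite $p$. By (2.1), also $v\in W^{2,1}_p$. Schauder estimates now bound all derivatives up to $t_1$, and the local theory [2] continues the solution. ∎

The same argument smooths the $H^2$ solutions of [7, 8], so the theorems apply to that class as well.

**Lemma 2.** *Let $F$ be as in (S), let $v$ be continuous, and let $\Sigma\in L^1_{\rm loc}$ be symmetric. Suppose $-\int v\cdot\operatorname{div}(F\Xi)=\int\Sigma:\Xi$ for all symmetric test tensors $\Xi$. Then $Dv=\Sigma/F$.*

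*Proof.* Replace $\Xi$ by $\Xi/F_\sigma$, where $F_\sigma$ is a mollification of $F$. By (S), $F/F_\sigma\to1$ in $L^2_{\rm loc}$, and
$$\nabla(F/F_\sigma)=\nabla F/F_\sigma-(F/F_\sigma)\nabla\log F_\sigma\rightharpoonup0\quad\text{in }L^1_{\rm loc}.$$
Passing to the limit gives the claim. ∎

## 3. Rescaling

Suppose (1.2) fails for every choice of $\varepsilon_0$. Then there are solutions, indexed by $n$, with $T^*<\infty$, $\varepsilon\to0$ and $J\to1$. The rest of the paper derives a contradiction.

Fix $n$. In this section only, constants may depend on $n$. Choose $r_0$ so that the supremum in (1.2) is at most $J+1/n$. By Lemma 1,
$$\mathcal N(t)=\max\big\{[v]_\beta,\ [\varepsilon^2\kappa_3b/\kappa_4]_{2\beta}^{1/2}\big\}$$
is unbounded. Choose $t_1$ such that $N:=\sup_{t\le t_1}\mathcal N(t)$ is large and $\mathcal N(t_1)\ge0.9N$. Choose points $x_1,x_2$, at distance $r$, where at time $t_1$ the first Hölder quotient is at least $N/2$ or the second is at least $N^2/2$.

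Interpolation with the energy gives $\|v\|_\infty+\|b\|_\infty^{1/2}\le CN^{3/(3+2\beta)}$ on $[0,t_1]$. Hence $r\le CN^{-1/2}$.

Let $X(t)$ be the fluid trajectory with $X(t_1)=x_1$. Put
$$V=Nr^\beta,\qquad\bar\omega=\omega(x_1,t_1),\qquad\vartheta=\frac{\bar\omega r^2}{\varepsilon\kappa_4V^2},\qquad T=N^{1/8},$$
and change variables by
$$x=X(t)+r\tilde x,\quad t=t_1+\vartheta\tilde t,\quad v=X'(t)+V\tilde v,\quad b=\frac{\kappa_4}{\kappa_3}V^2\tilde b,\quad a=\frac{\bar\omega}\omega .$$
Dropping tildes, we obtain smooth periodic functions $v,b,a$ on $\mathbb R^3\times[-T,0]$ with
$$\partial_t\Omega=\operatorname{curl}\operatorname{div}(abS-\gamma\,v\otimes v),\tag{3.1}$$
$$\varepsilon(\partial_tb+\gamma\,v\cdot\nabla b+db)=\operatorname{div}(ab\nabla b)+ab|S|^2.\tag{3.2}$$
Here $\gamma=V\vartheta/r\le C/N$ and $d=\vartheta\omega\le C/N^2$. Also $cN^{-2}\le b\le Cr^{-2\beta}$.

As $N\to\infty$, the elapsed original time $\vartheta T$ and the displacement of $X$ tend to zero, and $t_1\to T^*$. Thus $|a-1|\le J-1+1/n$ for $|x|\le r_0/(2r)$. For larger $|x|$, we have $(a-1)^2b/a\le Cr^{2-2\beta}|x|^2$.

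Now take $N=N(n)$ large enough. We obtain a sequence with $\varepsilon\to0$ and
$$T\ge\varepsilon^{-10},\quad 0\le\gamma,d\le T^{-2},\quad b\ge T^{-17},\quad[b(t)]_{2\beta}\le\varepsilon^{-2},\quad v(t)\in\mathcal V,\tag{3.3}$$
$$a\to1\text{ uniformly on each }B_R\times[-T,0],\qquad\frac{(a-1)^2}{a}\,b\le o(1)\,b+\varepsilon T^{-2}|x|^2,\tag{3.4}$$
where
$$\mathcal V=\{v:\ \operatorname{div}v=0,\ v|_{x=0}=0,\ [v]_\beta\le1\}.$$
Moreover, for some unit vector $e$,
$$|v(e,0)|\ge\tfrac12\qquad\text{or}\qquad\varepsilon^2|b(e,0)-b(0,0)|\ge\tfrac12.\tag{3.5}$$

The set $\mathcal V$ is compact for locally uniform convergence. Both $\operatorname{curl}$ and $D$ are injective on it, because harmonic fields of sublinear growth are constant. In particular, within $\mathcal V$, distributional convergence of curls implies locally uniform convergence.

From now on constants are independent of $n$. Estimates on a fixed ball are for large $n$, and we pass to subsequences freely.

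## 4. A local energy identity without pressure

Set
$$\chi(y)=\frac{1_{|y|<1}}{4\pi|y|^2},\qquad K(y)=\frac{1_{|y|<1}}{4\pi}\Big(\frac1{|y|}-1+\log|y|\Big),$$
and let $\chi_h=h^{-3}\chi(\cdot/h)$ and $K_h=h^{-1}K(\cdot/h)$. Then
$$\int\chi_h=1,\quad-\Delta K_h=\delta_0-\chi_h,\quad0\le K_h\le h^2\chi_h,\quad|\nabla K_h|\le h\chi_h,\quad\widehat K\ge0 .$$

In this section balls may have any centre. Let $\phi$ be a cutoff supported in $B_{2R}$ with $|\nabla^j\phi|\le C_j\ell^{-j}$, and let $h\le\ell\le R$. Define
$$W=\phi S,\qquad\Phi=\operatorname{curl}\big(\phi\,K_h*(\phi\Omega)\big),\qquad E_h=\tfrac12\int\phi\Omega\cdot K_h*(\phi\Omega)=\tfrac12\int v\cdot\Phi .$$
The identities $\operatorname{curl}\Omega=-\Delta v$ and $\partial_j\partial_kv_i=\partial_jS_{ik}+\partial_kS_{ij}-\partial_iS_{jk}$ give
$$D\Phi=\phi\,(W-\chi_h*W)+\mathcal R=:\phi^2S+\mathcal Q.\tag{4.1}$$
The remainder $\mathcal R$ is a linear combination of components of
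$$\phi\,\partial K_h*(\partial\phi\,S),\qquad\partial\phi\,\partial K_h*(\phi S),\qquad\partial^i\phi\,K_h*(\partial^{2-i}\phi\,\partial v)\quad(i=0,1,2).$$

We estimate these terms in two ways. First, integrate by parts against $v(y)-v(x)$ in each convolution. For $v\in\mathcal V$ this gives
$$|\Phi|\le Ch^\beta,\quad|\mathcal R|\le Ch^\beta/\ell,\quad|\mathcal Q|\le Ch^{\beta-1},\quad0\le E_h\le CR^3h^\beta\operatorname{osc}_{B_{2R}}v.\tag{4.2}$$
The same estimates with a smaller Hölder exponent show that $E_h$ and $\mathcal Q\in C^0$ depend continuously on $v\in\mathcal V$.

Second, use $\int\partial K_h=0$ and $|\phi(x)\partial\phi(y)-\partial\phi(x)\phi(y)|\le C|x-y|/\ell^2$. This gives
$$|\mathcal R|\le C\frac h\ell\,\Gamma+C\frac{h^2}{\ell^2}\,\chi_h*|\nabla v|,\qquad\Gamma(x)^2:=\int\chi_h(x-y)|W(x)-W(y)|^2dy.\tag{4.3}$$

Since $\int\phi^2v\otimes v:S=-\frac12\int|v|^2v\cdot\nabla\phi^2$, equation (3.1) yields
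$$\frac{dE_h}{dt}+\int ab\,S:(\phi^2S+\mathcal Q)=O(T^{-2}/h),\tag{4.4}$$
with a constant depending on the ball.

Apply this with cutoffs between $B_r$ and $B_{r'}$, where $R\le r<r'\le2R$ and $h=\ell=r'-r$. Young's inequality and the standard iteration over radii give
$$\int_{t_1}^{t_2}\!\!\int_{B_R}b|S|^2\le CR^{3+\beta}\operatorname{osc}_{B_{2R}}v(t_1)+CR^{2\beta-2}\int_{t_1}^{t_2}\!\!\int_{B_{2R}}b+o(1).\tag{4.5}$$

## 5. The velocity carries the singularity

Put $U=\varepsilon^2b$, so that $[U]_{2\beta}\le1$. For $I=[t_1,t_2]$ set $\iota=\varepsilon^{-3}\int_I(1+U(0,t))\,dt$.

**Lemma 3.** *We have $|U(0,t_2)-U(0,t_1)|\le C(1+\iota)$. For large $n$, the first alternative in (3.5) holds.*

*Proof.* The equation for $U$ is
$$\partial_tU=\varepsilon^{-3}\operatorname{div}(aU\nabla U)+\varepsilon ab|S|^2-\gamma v\cdot\nabla U-dU .$$
By (4.5), the integral of $\varepsilon ab|S|^2$ over $B_R\times I$ is at most $C_R\,\varepsilon(1+\varepsilon\iota)$.

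Take a cutoff with $\int\phi^2=1$ and let $\bar U=\int U\phi^2$. Then $U-\bar U$ is bounded on the support of $\phi$. Testing first with $(U-\bar U)\phi^2$ and then with $\phi^2$ gives
$$\varepsilon^{-3}\int_I\!\int U|\nabla U|^2\phi^2\le C(1+\iota),\qquad|\bar U(t_2)-\bar U(t_1)|\le C(\sqrt\iota+\iota+\varepsilon).\tag{5.1}$$
This proves the first claim.

Let $\Lambda=1+U(0,0)$ and $\tau=\Lambda\varepsilon^{-3}t$. By the first claim and Gronwall's lemma, $\iota$ and $U-U(0,0)$ are bounded on bounded sets of $(x,\tau)$. By (5.1) and the Hölder bound, $U-U(0,0)$ converges locally uniformly on $\mathbb R^3\times(-\infty,0]$.

If $\Lambda\to\infty$, the limit is an ancient solution of the heat equation with bounded spatial Hölder seminorm. It is therefore constant.

If $\Lambda$ stays bounded, then after a constant change of time the limit of $U$ solves $\partial_\tau U=\frac12\Delta U^2$. Its smooth average $\bar U_R$ at scale $R$ satisfies
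$$|\bar U_R'|\le CR^{2\beta-2}(\bar U_R+R^{2\beta}).$$
So $U\le CR^{2\beta}$ on $B_R\times(-R^{2-2\beta},0)$ for $R\ge1$, and $U$ is constant by (P).

In both cases the second alternative in (3.5) is impossible. ∎

## 6. The level of the viscosity

Let $\psi=c(1+|x|^2)^{-5}$ with $\int\psi=1$. For $R\ge1$ and $p\in\{\frac12,\frac34\}$ put
$$\psi_R=R^{-3}\psi(\cdot/R),\qquad\rho_R=\frac{\psi_R}{R^2+|x|^2},\qquad m_R=\Big(\int b^{3/4}\psi_R\Big)^{4/3},\qquad m=m_1,$$
$$D_{p,R}=\int a\big(b^{p-1}|\nabla b|^2+b^p|S|^2\big)\psi_R+\int b^{p+1}\rho_R .$$
We have $|\nabla\psi_R|^2\le C\rho_R\psi_R$ and $\Delta\psi_R\ge\rho_R-CR^{-5}1_{B_R}$.

Test (3.2) with $b^{p-1}\psi_R$. In the term containing $\nabla\psi_R$, write $a=1+(a-1)$. Integrate the first part by parts, and bound the second by Young's inequality and (3.4). This gives
$$\varepsilon\frac d{dt}\int b^p\psi_R\ge cD_{p,R}-CR^{-2}\langle b^{p+1}\rangle_R-C\varepsilon T^{-2}\int b^p\psi_R.\tag{6.1}$$
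Sobolev's inequality for $b^{(p+1)/2}$ and Hölder's inequality give
$$\langle b^{1+5p/3}\rangle_{kR}\le C_kR^2D_{p,R}\Big(\int b^p\psi_R\Big)^{2/3}.\tag{6.2}$$
For $p=\frac34$, interpolate $L^{7/4}$ between $L^{3/4}$ and $L^{9/4}$ to obtain
$$\varepsilon\frac d{dt}m_R^{3/4}\ge cD_{3/4,R}-CR^{-2}m_R^{7/4}-C\varepsilon T^{-2}m_R^{3/4}.\tag{6.3}$$

The next lemma says that the velocity cannot remain nontrivial where the viscosity is very small.

**Lemma 4.** *If $t_n\in[-T/2,0]$ and $m(t_n)\to0$, then $v(t_n)\to0$ in $\mathcal V$.*

*Proof.* Let $v(t_n)\to v_\infty$. Put $y=m(t_n)^{1/4}$ and $Y=\int b^{1/2}\psi$, so that $Y(t_n)\le y^2$. Let $I=[t',t_n]\subset[-T,t_n]$ be the longest interval with $\int_I\int b^{3/2}\rho_1\le\varepsilon y$. By (6.1),
$$\varepsilon\sup_IY+\int_ID_{1/2,1}\le C\varepsilon y^2+C\int_I\!\int_{B_1}b^{3/2}\le C\varepsilon y.\tag{6.4}$$
Since $b|S|\le b^{3/2}+b^{1/2}|S|^2$, equation (3.1) shows that $v(t)\to v_\infty$ uniformly for $t\in I$. It suffices to prove $Dv_\infty=0$.

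*Case $t'=-T$.* Hölder's inequality gives $\int_I\int_{B_R}b\le C_RT^{1/3}$. By (3.3) and (6.4), $\int_{B_R}|\log b|\le C_R\log T$ on $I$. Testing (3.2) with $\phi^2/b$ therefore gives $\int_I\int\phi^2|S|^2\le CT^{1/3}$. Since $|I|\ge T/2$, we get $Dv_\infty=0$.

*Case $t'>-T$.* Put $F_n=(\varepsilon y)^{-1}\int_Ib^{3/2}dt$, so that $\int F_n\rho_1=1$. By (6.4), $\int_{B_1}F_n\ge c$ and $F_n$ is bounded in $W^{1,1}_{\rm loc}$. Thus $F_n\to F\not\equiv0$ in $L^1_{\rm loc}$. Multiplying (3.2) by $b^{-1/2}$ and integrating over $I$ gives, in distributions,
$$\Delta F_n\le 3y^{-1}b(t_n)^{1/2}+o(1)=o(1).$$
So $F$ is superharmonic.

By (6.2) and (6.4), $(\varepsilon y)^{-1}\int_I\int_{B_R}b^{11/6}\le C_Ry^{2/3}$. The set $\{b>y\}$ therefore contributes $O(y^{1/3})$ to $F_n$ in $L^1_{\rm loc}$. Put $w=(\varepsilon y)^{-1}\min(b,y)^{3/2}$. Then
$$\int_Iw\,dt\to F,\qquad\int_I\!\int_{B_R}|\nabla w|\le C_R,\qquad\int_I\!\int_{B_R}w|S|^2\le C_Ry .$$
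Passing to the limit in $-\iint v\cdot\operatorname{div}(w\Xi)=\iint wS:\Xi$ gives $\int v_\infty\cdot\operatorname{div}(F\Xi)=0$. By Lemma 2, $Dv_\infty=0$. ∎

## 7. The limit on the slow time scale

We now write $v_n,S_n$ for the sequence and reserve $v,S,\Omega$ for its limit. Use the time variable and normalized viscosity
$$s=-\int_t^0m\,dt',\qquad\hat b_n=b/m .$$

**Proposition 5.** *We have $v_n\to v$ locally uniformly and $\hat b_n\rightharpoonup\mu$ in $L^{9/4}_{\rm loc}$ on $\mathbb R^3\times(-\infty,0]$. The limit satisfies*
$$\partial_s\Omega=\operatorname{curl}\operatorname{div}(\mu S),\qquad v(s)\in\mathcal V\setminus\{0\}\ \text{ for every }s .$$
*For almost every $s$, $\mu(s)$ is superharmonic and $c\le\langle\mu\rangle_1\le C$. Moreover:*

**(i)** *For every ball $B_R$, with any centre, and every interval $I$ with $\int_I\langle\mu\rangle_R\,ds\le R^2$,*
$$\sup_{s\le0}\int_{B_R}|\nabla v|^2+\int_I\!\int_{B_R}\mu\big(|\nabla S|^2+R^{-2}|S|^2\big)\le CR^{1+2\beta}.\tag{7.1}$$

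**(ii)** *For every continuous tensor $Y$, cutoff $\phi$ and bounded interval $I$,*
$$\int_I\!\int\phi^2\hat b_n|S_n-Y|^2\to\int_I\!\int\phi^2\mu|S-Y|^2 .$$

**(iii)** *On each bounded $s$-interval, $m$ is bounded below uniformly in $n$.*

*Proof.* **Step 1: the level varies at most polynomially in $1/\varepsilon$.** By Lemmas 3 and 4, $\liminf m(0)>0$. Let $[t_n^*,0]$ be the longest subinterval of $[-T/2,0]$ ending at $0$ on which $m\ge\varepsilon$. Let $s_*=\lim s(t_n^*)\in[-\infty,0]$.

If $s_*$ is finite, then $|t_n^*|\le C/\varepsilon$, so $m(t_n^*)=\varepsilon$. In that case Lemma 4 gives $v_n(t_n^*)\to0$.

Fix $L$ and work on $I_n=[\max(s(t_n^*),-L),0]$. The Hölder bound shows that $1+U(0,t)$ is comparable to $1+\varepsilon^2m$. Thus $\iota\le C_L\varepsilon^{-4}$, and Lemma 3 gives
$$\max_{I_n}m\le C_L\varepsilon^{-7}\min_{I_n}m.\tag{7.2}$$
Put $\mathcal D=m^{-7/4}D_{3/4,1}$. Divide (6.3) by $m^{3/4}$ and use $\varepsilon\log(1/\varepsilon)\to0$. For every interval $I\subset I_n$ we get
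$$\int_I\mathcal D\,ds\le C|I|+o(1).\tag{7.3}$$

**Step 2: the limit viscosity.** By (6.2) and (7.3), $\hat b_n$ is bounded in $L^{9/4}_{\rm loc}$ and $\nabla\hat b_n^{7/8}$ is bounded in $L^2_{\rm loc}$. Hence $\nabla\hat b_n$ is bounded in $L^{9/5}_{\rm loc}$. Let $\mu$ be the weak limit of $\hat b_n$. By (7.3), $\langle\mu\rangle_1\le C$.

We have $\int\hat b_n^{3/4}\psi=1$, and Hölder's inequality gives $\int_{|x|>R}\hat b_n^{3/4}\psi\le CR^{-1}\mathcal D^{3/7}$. By concavity, $\int\mu^{3/4}\psi\ge1$ for almost every $s$.

Put $\theta=\varepsilon\min_{I_n}m$ and $f=\log(1+b/\theta)$. By (7.2), $\int_{B_R}f\le C\log(1/\varepsilon)$. From (3.2),
$$\varepsilon\partial_sf\ge\operatorname{div}\big(a\nabla(\hat b_n-\theta f/m)\big)-o(1)$$
in distributions. Since $\theta/m\le\varepsilon$, the limit is $\Delta\mu\le0$. Then (S) gives $1\le\int\mu\psi\le C\langle\mu\rangle_1$.

**Step 3: the limit velocity.** By (4.5), $\hat b_n|S_n|^2$ is bounded in $L^1_{\rm loc}$. So $\hat b_nS_n$ is bounded in $L^{18/13}_{\rm loc}$. By (3.1), the maps $v_n:I_n\to\mathcal V$ are equicontinuous. Their limit $v$ is nonzero at $s=0$, and $v(s_*)=0$ if $s_*$ is finite.

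Pass to the limit in $\iint\hat b_nS_n:\Xi=-\iint v_n\cdot\operatorname{div}(\hat b_n\Xi)$. Lemma 2 gives $\hat b_nS_n\rightharpoonup\mu S$, which proves the limit equation on $(s_*,0)$. Lower semicontinuity in (4.5), followed by the weighted Korn inequality, gives
$$\int_{s_1}^{s_2}\!\!\int_{B_R}\mu|\nabla v|^2\le CR^{3+\beta}\operatorname{osc}_{B_{4R}}v(s_1)+CR^{1+2\beta}\int_{s_1}^{s_2}\langle\mu\rangle_R.\tag{7.4}$$

**Step 4: there is no dissipation defect.** Take $\phi=1$ on $B_R$, with $\ell=R$. The limit of (4.4) is
$$E_h(s_2)+\mathfrak d+\int_{s_1}^{s_2}\!\!\int\mu\big[W:(W-\chi_h*W)+S:\mathcal R\big]=E_h(s_1),\tag{7.5}$$
where
$$\mathfrak d=\lim\iint\phi^2\hat b_n|S_n|^2-\iint\phi^2\mu|S|^2\ge0$$
does not depend on $h$. Since $\chi_h*\mu\le\mu$,
$$\int\mu\,W:(W-\chi_h*W)=\frac12\int\mu\Gamma^2+\frac12\int(\mu-\chi_h*\mu)|W|^2\ge\frac12\int\mu\Gamma^2.\tag{7.6}$$
By (4.2), $\mathfrak d\le Ch^\beta$, so $\mathfrak d=0$. Expanding the square proves (ii).

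**Step 5: the enstrophy estimate.** Insert (4.3) and (7.6) into (7.5), and use $\chi_h*\mu\le\mu$ again:
$$E_h(s_2)+\frac14\iint\mu\Gamma^2\le E_h(s_1)+C\frac{h^2}{R^2}\int_{s_1}^{s_2}\!\!\int_{B_{3R}}\mu|\nabla v|^2 .$$
By continuity this includes $s_1=s_*$ when $s_*$ is finite. Divide by $h^2$ and let $h\to0$. The multiplier $h^{-2}\widehat K_h$ lies between $0$ and $\widehat K(0)$ and tends to $\widehat K(0)$. We obtain
$$\int|\phi\Omega(s_2)|^2+c\int_{s_1}^{s_2}\!\!\int\mu|\nabla W|^2\le\int|\phi\Omega(s_1)|^2+\frac C{R^2}\int_{s_1}^{s_2}\!\!\int_{B_{3R}}\mu|\nabla v|^2.\tag{7.7}$$

Suppose $v(s_1)=0$. Then (7.4) and (7.7) bound $\int_{B_R}|\Omega|^2$ at $s=0$ by $CR^{2\beta-1}|s_1|$. Letting $R\to\infty$ gives $v=0$ at $s=0$, a contradiction. Therefore $s_*=-\infty$ and $v(s)\ne0$ for all $s$. Lemma 4 now gives (iii).

For (i), extend $I$ backwards by an interval on which $\int\langle\mu\rangle_R\,ds=R^2$. By (7.4) and (S), that interval contains a time $s_1$ with $\int|\phi\Omega(s_1)|^2\le CR^{1+2\beta}$. Now apply (7.7), (7.4) and the interior div–curl estimate. ∎

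## 8. The limit on the fast time scale

We next identify $\mu$ more precisely.

### A scalar estimate

Let $q=q(x)\ge0$ satisfy
$$q\in L^3_{\rm loc},\qquad\int_{B_r(x)}q\le Mr^{1+2\beta}\quad\text{for all balls}.\tag{8.1}$$
On any ball of radius $r$, the Newton potential of $q1_{B_r}$ is at most $CMr^{2\beta}$. Hardy's inequality for this potential and a partition of unity give
$$\int qf^2\le CMr^{2\beta}\int\big(|\nabla f|^2+r^{-2}f^2\big)\qquad(r>0).\tag{8.2}$$

Consider the equation
$$\partial_\tau u=\tfrac12\Delta u^2+qu.\tag{8.3}$$
By a *solution* we mean a distributional solution $u\ge0$ with $u\in L^{9/4}$ and $\nabla u^{7/8}\in L^2$ on bounded cylinders, such that
$$\partial_\tau\Psi(u)+u\Psi''(u)|\nabla u|^2\le\Delta\int_0^uz\Psi'(z)\,dz+qu\Psi'(u)\tag{8.4}$$
whenever $\Psi'$ is nonnegative, nondecreasing, bounded and Lipschitz.

**Lemma 6.** *Let $\Lambda\ge R^{2\beta}$ and $H=R^2/\Lambda$. Suppose the mean of $u^{9/4}$ over $B_{2R}\times(-2H,0)$ is at most $M\Lambda^{9/4}$. Then on $B_R\times(-H,0)$ we have $\nabla u^2\in L^2$ and*
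$$u\le C_M\Lambda,\qquad\frac1H\int_{-H}^0\int_{B_R}|\partial_\tau u^2|^2\le C_M\frac{\Lambda^6}R .$$

*Proof.* By scaling we may assume $R=\Lambda=1$. Put $\tilde u=\max(u,1)$. Take $\Psi'=\min(\tilde u,j)^k$ in (8.4), with $k\ge\frac14$, and let $j\to\infty$. For a cutoff $\zeta$ vanishing near the parabolic boundary,
$$\sup_\tau\int\tilde u^{k+1}\zeta^2+\iint\tilde u^k|\nabla\tilde u|^2\zeta^2\le C_{k,\zeta}\iint_{\operatorname{supp}\zeta}\tilde u^{k+2}+C_k\iint q\,\tilde u^{k+1}\zeta^2 .$$
The constants are polynomial in $k$ and in the derivatives of $\zeta$.

The right side is finite if $u\in L^p$ with $p\ge\max\{k+2,\frac32(k+1)\}$. The left side controls the local $L^{(5k+8)/3}$ norm. Starting from $p=9/4$, each application raises $p$ by at least $5/6$. So all these integrals are finite.

Now absorb the last term using (8.2), with $r$ polynomially small in $k$. Moser iteration with $k_{i+1}+1=\frac53(k_i+1)$ gives $u\le C_M$ on $B_{3/2}\times(-\frac32,0)$. Taking $\Psi'=\min(u,C_M)^2$ then bounds $\nabla u^2$ in $L^2$ on smaller cylinders.

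Finally, test (8.3) with $\zeta^2\partial_\tau u^2$. This is justified by Steklov averaging, since $qu\in L^2$. The time term controls $\iint\zeta^2|\partial_\tau u^2|^2$ because $u$ is bounded. The diffusion term is controlled by $\iint|\nabla u^2|^2$ and absorption. The source term equals $\frac23\iint q\zeta^2\partial_\tau u^3$. It is bounded after integration by parts, because $q$ does not depend on $\tau$. ∎

### The viscosity is a mixture of stationary states

Fix $I=[-L,0]$. By Proposition 5(iii), $m\ge m_0>0$ on $[-L-1,0]$. Put $q(s)=|S(s)|^2$. By (7.1), it satisfies (8.1) for almost every $s$, with an absolute constant $M$.

Let $\mathcal S(s)$ be the set of locally bounded functions $u\ge0$ on $\mathbb R^3$ with $u^2\in H^1_{\rm loc}$ and
$$\int u^{3/4}\psi=1,\qquad-\Delta u^2=\frac2\lambda\,q(s)\,u\quad\text{for some }\lambda\in[m_0,\infty].$$
The value $\lambda=\infty$ gives $u\equiv1$.

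**Proposition 7.** *For almost every $s\in I$, $\mu(s)$ belongs to the closed convex hull of $\mathcal S(s)$ in $L^1_{\rm loc}$.*

*Proof.* **Step 1: typical times.** By Proposition 5(ii) and a diagonal argument, there are smooth $Y_n\to S$ in $L^2([-L-1,0];H^1_{\rm loc})$ such that, on each fixed ball,
$$|\partial_sY_n|\le\varepsilon^{-1/2},\qquad\iint\hat b_n|S_n-Y_n|^2\to0 .$$
Here we used $\mu\in L^\infty_sL^2_{\rm loc}$. Concavity and the tail bound in Step 2 of Proposition 5 also give, for each $R\ge1$,
$$\limsup_n\int_I(m_R/m)^{3/4}ds\le\int_I\!\int\mu^{3/4}\psi_R\le CL .$$

Fix $\eta>0$. By Lusin's theorem, $s\mapsto S(s)\in H^1_{\rm loc}$ is continuous on a compact set $Z\subset I$ with $|I\setminus Z|\le\eta/2$. Apply Chebyshev's inequality and the weak-type maximal inequality to the preceding bounds and to (7.3). We obtain a constant $A\ge1$ and compact sets $G_n\subset Z$, with $|I\setminus G_n|\le\eta$, such that the following hold for large $n$, uniformly in $s\in G_n$:

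**(a)** $\mathcal D(s)\le A$, and $h^{-1}\int_{s-h}^s\mathcal D\le A$ for $0<h\le1$.

**(b)** $m_R(s)\le AR^{2\beta}m(s)$ for each fixed dyadic $R\ge1$.

**(c)** For each fixed $R$, $\|Y_n(s)-S(s)\|_{H^1(B_R)}\to0$ and
$$\sup_{0<h\le1}h^{-1}\int_{s-h}^s\int_{B_R}\hat b_n|S_n-Y_n|^2\to0 .$$

For (b), the exceptional measures $CL(AR^{2\beta})^{-3/4}$ are summable over dyadic $R$.

**Step 2: rescaling at typical times.** Take any sequence $s_n\in G_n$ with $s_n\to s$. Let $t_n$ be the corresponding times, and suppose $\lambda_n:=m(s_n)\to\lambda\in[m_0,\infty]$. Put
$$u_n(x,\tau)=\lambda_n^{-1}\,b(x,t_n+\varepsilon\tau/\lambda_n),\qquad\tau\le0 .$$
Up to drift and damping terms that tend to zero,
$$\partial_\tau u_n=\operatorname{div}(au_n\nabla u_n)+\lambda_n^{-1}au_n|S_n|^2 .$$

Integrate (6.3) backwards, starting from (b). This gives $m_R/\lambda_n\le3AR^{2\beta}$ for $|\tau|\le cR^{2-2\beta}/A$, together with the corresponding bound on the time integral of $D_{3/4,R}$. By (6.2), the mean bound of Lemma 6 holds for $u_n$ with $\Lambda=CAR^{2\beta}$, for each fixed dyadic $R$. Also $\nabla u_n^{7/8}$ is bounded in $L^2$ on bounded cylinders.

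A bounded $\tau$-interval corresponds to an $s$-interval of length $O(\varepsilon)$. So (c) gives $\iint u_n|S_n-Y_n|^2\,dx\,d\tau\to0$ on bounded cylinders. On these cylinders $Y_n\to S(s)$ in $L^\infty_\tau L^6_x$. Consequently $u_n(|S_n|^2-q(s))\to0$ in $L^1$.

By the Aubin–Lions lemma, $u_n\to u$ in $L^2$ on bounded cylinders. The limit is an ancient solution of (8.3) with potential $q(s)/\lambda$. Inequality (8.4) follows by lower semicontinuity. Lemma 6 gives, with $H$ a fixed multiple of $R^{2-2\beta}$,
$$u\le CR^{2\beta}\ \text{ on }B_R\times(-H,0),\qquad\frac1H\int_{-H}^0\int_{B_R}|\partial_\tau u^2|^2\le CR^{12\beta-1}.\tag{8.5}$$
The constants depend only on $A$ and $m_0$.

By (a), $u_n(0)=\hat b_n(s_n)$ converges in $L^2_{\rm loc}$ to some $u_0$ with $\int u_0^{3/4}\psi=1$. For a test function $\zeta$, testing the equation with $u_n^{-1/4}\zeta$ and using (a) gives
$$\Big|\int\big(u_n^{3/4}(\tau)-u_n^{3/4}(0)\big)\zeta\Big|\le C_{\zeta,A}|\tau|\qquad(-1\le\tau\le0).$$
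Hence, if $u$ is independent of $\tau$ near $\tau=0$, then $u=u_0$ there and $u_0\in\mathcal S(s)$.

**Step 3: stationarity.** If $\lambda=\infty$, then $u$ is constant by (8.5) and (P).

To treat finite $\lambda$, fix $k$ and define
$$X_n(t)=\min\Big\{1,\int_{-1}^0\!\int_{-1}^0\|b(t+\varepsilon\tau)-b(t+\varepsilon\tau')\|_{L^1(B_k)}\,d\tau\,d\tau'\Big\}.$$
Since $12\beta<1$, Step 2 and (8.5) give, for every sequence $s_n\in G_n\cap\{m\le k\}$,
$$\limsup_n\frac1{\varepsilon H}\int_{t_n-\varepsilon H}^{t_n}X_n\,dt\le\varpi(H).$$
Here $\varpi$ depends only on $A,k,m_0$, and $\varpi(H)\to0$ as $H\to\infty$.

The times corresponding to $G_n\cap\{m\le k\}$ lie in an interval of length at most $L/m_0$. They can therefore be covered by $C/(\varepsilon H)$ such backward intervals. Letting first $n$ and then $H$ tend to infinity gives
$$\int_{G_n\cap\{m\le k\}}X_n\,ds\to0 .$$
After removing sets of measure $o(1)$ from $G_n$, we may assume that for every $k$, $X_n\to0$ uniformly on $G_n\cap\{m\le k\}$. Every limit $u$ in Step 2 is then stationary near $\tau=0$.

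**Step 4: averaging.** Define $\hat b_n^\eta=\hat b_n$ on $G_n$ and $\hat b_n^\eta=1$ on $I\setminus G_n$. By Steps 2 and 3, for almost every $s$ the $L^2_{\rm loc}$ distance from $\hat b_n^\eta(s)$ to $\mathcal S(s)$ tends to zero. By Mazur's lemma, the weak limit $\mu^\eta(s)$ lies in the closed convex hull of $\mathcal S(s)$ for almost every $s$.

The $L^{9/4}$ bound gives $\|\mu^\eta-\mu\|_{L^1(B_R\times I)}\le C_{R,L}\,\eta^{5/9}$. Let $\eta\to0$. ∎

## 9. The Liouville theorem

### Regularity of the limit

If $u\in\mathcal S(s)$, then $u^2$ and $u$ are positive and superharmonic. By (S) and Lemma 6, $u$ is locally bounded above and below, uniformly in $u$ and in $s\in I$. By (8.1) and Morrey's estimate for Poisson's equation, $u$ is uniformly locally Hölder. Proposition 7 transfers these bounds to $\mu$.

Now (F) gives $\nabla v\in L^p_{\rm loc}$ for every finite $p$. Elliptic estimates bound $\mathcal S(s)$ in $W^{2,p}_{\rm loc}$ polynomially in local $L^p$ norms of $q(s)$. Hence $\mu\in L^p_sW^{2,p}_{\rm loc}$.

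Use (2.1), first in divergence form and then in nondivergence form. This gives $v\in L^p_sW^{3,p}_{\rm loc}$ and $\partial_s\Omega\in L^p_{\rm loc}$, up to $s=0$. For almost every $s$, the elements of $\mathcal S(s)$ then belong to $W^{4,p}_{\rm loc}$. This justifies the computations below.

### The $H^2$ inequality

Let $\phi=1$ on $B_R$ be a standard cutoff supported in $B_{2R}$. Put $w=\Delta v=2\operatorname{div}S$. Taking the curl of the vorticity equation gives
$$\frac12\frac d{ds}\int\phi^2|w|^2=-\mathcal I(\mu),\tag{9.1}$$
where
$$\mathcal I(u)=\int\phi^2\Delta(uS):\Delta S+\int\Delta(uS):(w\otimes\nabla\phi^2)-\int\operatorname{div}\operatorname{div}(uS)\;w\cdot\nabla\phi^2 .$$
Set
$$\mathcal E(u)=R^{-2}\int_{B_{8R}}u\big(|\nabla S|^2+R^{-2}|S|^2\big)+R^{2\beta-3}\langle u\rangle_R .$$

**Lemma 8.** *For almost every $s$, $\mathcal I(\mu)\ge-C\mathcal E(\mu)$, with an absolute constant $C$.*

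*Proof.* Both functionals are linear in the viscosity, and $\mathcal S(s)$ is bounded in $W^{2,p}_{\rm loc}$. By Proposition 7, it suffices to treat $u\in\mathcal S(s)$. The case $u=1$ is immediate from Young's inequality. Otherwise, multiply $u$ by $\lambda$, so that $-\Delta u^2=2qu$. Equivalently,
$$-\Delta u=g+q,\qquad g=|\nabla u|^2/u.\tag{9.2}$$
Testing with $f^2$ gives the Hardy inequality
$$\int(g+q)f^2\le4\int u|\nabla f|^2.\tag{9.3}$$
Taking for $f$ a cutoff times $|S|$ gives
$$R^{-2}\int_{B_{4R}}(g+q)\,q\le C\mathcal E(u).\tag{9.4}$$

Integrate by parts once in the last two terms of $\mathcal I(u)$. By Young's inequality and (9.4), their absolute values sum to at most
$$C\int_{B_{2R}}\big(u|\nabla S|+|\nabla u||S|\big)\big(R^{-1}\phi|\nabla^2S|+R^{-2}|\nabla S|\big)\le\frac16\int\phi^2u|\nabla^2S|^2+C\mathcal E(u).\tag{9.5}$$
For the main term, let $f$ run over the components of $S$. Then
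$$\Delta(uS):\Delta S=\sum_f\mathcal H(f)+\tfrac12\Delta u\,\Delta q,$$
where
$$\mathcal H(f)=u(\Delta f)^2+2\Delta f\,\nabla u\cdot\nabla f-\Delta u\,|\nabla f|^2 .$$

**First identity.** Put
$$V_f=u\,\nabla^2f\,\nabla f-u\,\Delta f\,\nabla f-\tfrac12|\nabla f|^2\nabla u .$$
Direct differentiation gives
$$3\mathcal H(f)+2\operatorname{div}V_f=2u|\nabla^2f|^2+u\Big(\Delta f+2\frac{\nabla u\cdot\nabla f}u\Big)^2+4q|\nabla f|^2 .$$
Multiply by $\phi^2$ and integrate. Estimate the cutoff term by Young's inequality, applying (9.3) to $\phi|\nabla f|$. This yields
$$\sum_f\int\phi^2\mathcal H(f)\ge\frac13\int\phi^2u|\nabla^2S|^2-C\mathcal E(u).\tag{9.6}$$

**Second identity.** Let $\xi=\nabla\log u$ and $P=\nabla\xi$. Then
$$\operatorname{tr}P=-2|\xi|^2-q/u,\qquad\nabla g=u\,(2P\xi+|\xi|^2\xi).$$
In particular $|P|^2\ge\frac13(\operatorname{tr}P)^2\ge\frac43|\xi|^4$. We compute
$$\operatorname{div}(u^2|\xi|^2P\xi)=u^2\big(2|P\xi|^2+|\xi|^2|P|^2-2|\xi|^2\,\xi\cdot P\xi\big)+uq|\xi|^4-g\,\xi\cdot\nabla q,$$
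$$\operatorname{div}(u^2|\xi|^4\xi)=4u^2|\xi|^2\,\xi\cdot P\xi-uq|\xi|^4 .$$
Twice their sum is
$$\begin{aligned}
\operatorname{div}(g\nabla g+g^2\xi)&=|\nabla g|^2+u^2|\xi|^2\big(2|P|^2-|\xi|^4\big)-2g\,\xi\cdot\nabla q\\
&\ge|\nabla g|^2+\tfrac53|g\xi|^2-2g\,\xi\cdot\nabla q\\
&\ge|\nabla g|^2+\tfrac16|g\xi|^2-\tfrac23|\nabla q|^2 .
\end{aligned}$$
Testing with $\phi^2$ gives
$$\int\phi^2|\nabla g|^2\le\frac34\int\phi^2|\nabla q|^2+CR^{-2}\int_{B_{2R}}g^2 .$$
Since $\frac34<1$, equation (9.2) now gives
$$\begin{aligned}
\int\phi^2\Delta u\,\Delta q&=\int\phi^2\nabla(g+q)\cdot\nabla q+\int(g+q)\nabla\phi^2\cdot\nabla q\\
&\ge-CR^{-2}\int_{B_{2R}}(g^2+q^2).
\end{aligned}\tag{9.7}$$

**The remaining error.** By (9.4)–(9.7), it suffices to prove
$$\int_{B_{2R}}g^2\le C\int_{B_{4R}}q^2+CR^{2\beta-1}\langle u\rangle_R.\tag{9.8}$$
By (S), $u^2=c+2G*(qu)$. Following Hedberg [5], split the integral for $\nabla u^2$ at distance $r$:
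$$|\nabla u^2|\le C\big(r\,\mathcal M(qu)+r^{-1}u^2\big).$$
Optimizing in $r$ gives $g\le C\mathcal M(qu)/u$.

The operator $\mathcal M$ is bounded on $L^2(u^{-2})$. So the part $qu1_{B_{4R}}$ contributes at most $C\int_{B_{4R}}q^2$ to (9.8).

For the other part, put $i_r=\inf_{B_r}u$. The potential representation gives $\langle qu\rangle_r\le Cr^{-2}i_r^2$. Lemma 6 and (S) give $\sup_{B_r}u\le C(i_r+r^{2\beta})$, so also $\langle qu\rangle_r\le Cr^{2\beta-2}(i_r+r^{2\beta})$. Together, for $r\ge R$,
$$\langle qu\rangle_r\le Cr^{-2}\,i_r\min(i_r,r^{2\beta})\le CR^{\beta-2}\,i_R^{3/2}.$$
The same bound therefore holds for $\mathcal M(qu1_{B_{4R}^c})$ on $B_{2R}$, where $u\ge c\,i_R$. Its contribution to (9.8) is at most $CR^{2\beta-1}i_R$. ∎

### Conclusion of the proof

For $R\ge1$, choose $I=[s_0,0]$ with $\int_I\langle\mu\rangle_R\,ds=R^2$. By (7.1),
$$\int_I\mathcal E(\mu)\,ds\le CR^{2\beta-1}.$$
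Since $\mu\ge c\langle\mu\rangle_R$ on $B_{2R}$, (7.1) also gives a time $s_1\in I$ with
$$\int_{B_{2R}}|\Delta v(s_1)|^2\le CR^{2\beta-1}.$$
Integrate (9.1) from $s_1$ to $0$ and apply Lemma 8:
$$\int_{B_R}|\Delta v(x,0)|^2\,dx\le CR^{2\beta-1}.$$
Letting $R\to\infty$ shows that $v(\cdot,0)$ is harmonic. It belongs to $\mathcal V$, so it is zero. This contradicts Proposition 5.

Hence (1.2) holds for some absolute $\varepsilon_0>0$, and Theorems 1 and 2 follow. ∎
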